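\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Hrk}{\mathrm{Hrk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfx}{\mathbf{x}}

\title{Generic Hadamard ranks via shortest equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

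\begin{document}

\begin{abstract}
The Hadamard rank of a point with respect to a projective variety $X$ counts how many points of $X$ must be multiplied, coordinate by coordinate, to obtain it. By a theorem of Antolini, Mont\'ufar and Oneto, an irreducible variety has finite generic Hadamard rank exactly when it lies in no coordinate hyperplane and in no binomial hypersurface. We replace their tropical argument with one cancellation in an equation having the fewest terms. The proof works over any algebraically closed field and gives the sharp bound $\operatorname{codim}X+1$. We also derive their lower bound on the dimension of Hadamard products of secant varieties from one application of the Leibniz rule, without assuming that $X$ is toric.
\end{abstract}

\maketitle

\section{Introduction}

The probability tensor of a Restricted Boltzmann Machine is an entry-wise product, or \textit{Hadamard product}, of tensors of low rank, with one factor for each hidden unit. Asking what such a model can express leads to a geometric problem: if we keep multiplying a projective variety by itself, do we eventually fill the ambient space?

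In \cite{CMS10}, Cueto, Morton and Sturmfels defined Hadamard products of varieties in order to study the dimension of these models. In \cite{MM17}, Mont\'ufar and Morton determined this dimension in the binary case by a comparison with mixture models. On the geometric side, Hadamard products have been investigated for linear spaces \cite{BCK16}, hypersurfaces \cite{BC22} and binomial varieties \cite{Atar}.

In \cite{AMO25}, Antolini, Mont\'ufar and Oneto introduced \textit{Hadamard ranks} and gave the answer to the problem above: for an irreducible variety, the only obstructions are a variable or a binomial in its ideal \cite[Corollary 3.40]{AMO25}. Their argument reduces to varieties equal to their own Hadamard square. It then uses the Structure Theorem of tropical geometry, the balancing condition, Newton polytopes and finite tropical bases. In \cite{ABO26}, Antolini, Ballico and Oneto take this result as an input to decide when \textit{every} point has finite Hadamard rank.

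In this paper, we give an elementary proof of this characterization. We also give a short proof of the second main result of \cite{AMO25}, which concerns secant varieties.

\subsection*{Main results and structure of the paper}
Section~\ref{sec:definitions} contains the definitions.

In Section~\ref{sec:finiteness}, we prove the characterization (Theorem~\ref{thm:main}). If multiplication by $X$ does not raise the dimension of a variety $Y$, then any two monomials of a shortest equation of $Y$ are proportional on $X$ (Lemma~\ref{lemma:growth}). Hence, in the absence of binomials, each Hadamard power has larger dimension than the previous one until the ambient space is filled. The proof uses only basic properties of irreducibility and dimension.

The cancellation in Lemma~\ref{lemma:growth} is borrowed from Artin's proof of the linear independence of characters, see \cite[Chapter VI, \S4]{Lang}, and the dimension count is a standard device in the theory of algebraic groups, see \cite[\S7.5]{Hum}. Two earlier results on Hadamard products are close to the lemma. The case of two hypersurfaces is treated in \cite[Proposition 4.7]{BC22}. In \cite[Section 5]{Atar}, reduced Gr\"obner bases are used to find, under mild hypotheses, binomial equations for the set of points $p$ with $p\star Y=q\star Y$, where $q$ is fixed.

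In Section~\ref{sec:dimensions}, we prove the dimension bound of \cite[Theorem 4.3]{AMO25}, stated there for toric varieties, for every irreducible variety lying in no coordinate hyperplane (Theorem~\ref{thm:secants}). The idea of passing to a limit of Jacobians comes from \cite[Lemma 25]{MM17} and \cite{AMO25}. What shortens the proof is a parametrization in which all the factors share one summand. We close with two questions in Section~\ref{sec:future}.

\section{Hadamard products and Hadamard ranks}\label{sec:definitions}

\begin{notation}
We work over $\bbC$ and fix coordinates $\bfx=(x_0,\ldots,x_N)$ on $\bbP^N$. We write $\bfx^\alpha=x_0^{\alpha_0}\cdots x_N^{\alpha_N}$, and we use the same letter for a point and for a chosen vector of its coordinates. A \textit{binomial} is a homogeneous polynomial with exactly two terms, and its zero locus is a \textit{binomial hypersurface}.

For a projective variety $X\subset\bbP^N$, let $X^\times$ be the set of its points with no zero coordinate. We call $X$ \textbf{concise} if it lies in no coordinate hyperplane. If $X$ is irreducible and concise, then $X^\times$ is dense in $X$.
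\end{notation}

For two vectors $p$ and $q$, set $p\star q:=(p_0q_0,\ldots,p_Nq_N)$. The same formula multiplies two points of $\bbP^N$, provided that the result is not the zero vector.

\begin{definition}
The \textbf{Hadamard product} of the projective varieties $X_1,\ldots,X_m\subset\bbP^N$ is the Zariski closure
\[
X_1\star\cdots\star X_m:=\overline{\{q_1\star\cdots\star q_m ~:~ q_i\in X_i \text{ and the product is defined}\}}.
\]
If every factor equals $X$, we get the \textbf{Hadamard power} $X^{\star m}$. By continuity, $X^{\star(m+1)}=X\star X^{\star m}$.
\end{definition}

Let $X$ and $Y$ be irreducible and concise. Then $X\star Y$ is concise, and it is irreducible, being the closure of the image of $X\times Y$ under a rational map. Multiplication by a point $p\in X^\times$ is a linear automorphism of $\bbP^N$. Therefore
\begin{equation}\label{eq:translate}
p\star Y \text{ is a closed subvariety of } X\star Y \text{ of dimension } \dim Y, \quad\text{for every } p\in X^\times.
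\end{equation}

\begin{definition}[\cite{AMO25}]
The \textbf{$X$-Hadamard-rank} of $p\in\bbP^N$ is the least $m\geq1$ such that $p$ is a Hadamard product of $m$ points of $X$. The \textbf{generic $X$-Hadamard-rank} $\Hrk_X^\circ$ is the least $m$ such that the points of rank at most $m$ are dense in $\bbP^N$. Each of them is $\infty$ when no such $m$ exists.
\end{definition}

The set of points of rank at most $m$ has closure $X\cup X^{\star2}\cup\cdots\cup X^{\star m}$. Since $\bbP^N$ is irreducible, $\Hrk_X^\circ$ is the least $m$ with $X^{\star m}=\bbP^N$.

\section{On the finiteness of the generic Hadamard rank}\label{sec:finiteness}

We prove \cite[Corollary 3.40]{AMO25} in the following form.

\begin{theorem}\label{thm:main}
For an irreducible projective variety $X\subset\bbP^N$, the following conditions are equivalent:
\begin{enumerate}
\item $\Hrk_X^\circ<\infty$;
\item $X$ is concise and lies in no binomial hypersurface;
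\item no variable and no binomial belongs to the ideal of $X$.
\end{enumerate}
If they hold, then $\Hrk_X^\circ\leq N-\dim X+1$.
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{lemma:growth}
Let $X\subset\bbP^N$ and $Y\subsetneq\bbP^N$ be concise irreducible projective varieties. If $\dim X\star Y=\dim Y$, then some binomial vanishes on $X$.
\end{lemma}

\begin{proof}
Among the non-zero homogeneous polynomials vanishing on $Y$, choose $f=\sum_\gamma c_\gamma\bfx^\gamma$ with the fewest terms. Since $Y^\times\neq\emptyset$, at least two distinct monomials $\bfx^\alpha$ and $\bfx^\beta$ occur in $f$. Fix $q\in X^\times$.

Let $p\in X^\times$. By \eqref{eq:translate} and the irreducibility of $X\star Y$, we have $p\star Y=X\star Y=q\star Y$. Thus $t:=(p_0/q_0,\ldots,p_N/q_N)$ satisfies $t\star Y=Y$, and so
\[
f(t\star\bfx)-t^\alpha f(\bfx)=\sum_{\gamma\neq\alpha}c_\gamma\,(t^\gamma-t^\alpha)\,\bfx^\gamma
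\]
vanishes on $Y$. This polynomial has fewer terms than $f$, so it is zero. In particular $t^\alpha=t^\beta$, i.e., $q^\beta p^\alpha=q^\alpha p^\beta$. As $p$ was arbitrary, the binomial $q^\beta\bfx^\alpha-q^\alpha\bfx^\beta$ vanishes on $X^\times$, and hence on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (3) is a restatement of (2).

If $x_i$ vanishes on $X$, then it vanishes on every $X^{\star m}$. If $\bfx^\alpha-c\,\bfx^\beta$ vanishes on $X$, then $\bfx^\alpha-c^m\bfx^\beta$ vanishes on $X^{\star m}$. Hence (1) implies (2).

Assume (2). By \eqref{eq:translate} and Lemma~\ref{lemma:growth} with $Y=X^{\star m}$, we have $\dim X^{\star(m+1)}>\dim X^{\star m}$ as long as $X^{\star m}\neq\bbP^N$. Therefore $X^{\star m}=\bbP^N$ for some $m\leq N-\dim X+1$.
\end{proof}

This proof is valid, unchanged, over any algebraically closed field. The upper bound can also be recovered from the finiteness statement, by the argument given for curves in \cite[Section 4]{ABO26}. It is attained in every dimension by cones over the lines studied in \cite[Theorem 3.4]{BCK16}, as we now check.

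\begin{example}\label{example:sharp}
Let $1\leq n\leq N$ and $c=N-n$, and choose distinct $a_0,\ldots,a_{c+1}\in\bbC$. Let $X\subset\bbP^N$ be the $n$-dimensional linear space parametrized by
\[
(u+a_0v:\cdots:u+a_{c+1}v:w_1:\cdots:w_{n-1}).
\]
These linear forms are pairwise non-proportional. By unique factorization, no variable and no binomial vanishes on $X$. In a product of $m$ points of $X$, the first $c+2$ coordinates are the values at $a_0,\ldots,a_{c+1}$ of a univariate polynomial of degree at most $m$. Hence $X^{\star m}$ lies in a hyperplane for $m\leq c$, and $\Hrk_X^\circ=c+1$.
\end{example}

\begin{remark}
Theorem~\ref{thm:main} remains true if binomial hypersurfaces are required to be irreducible. Indeed, let $X$ be concise and irreducible, and let $\bfx^\alpha-c\,\bfx^\beta$ be a binomial of least degree in its prime ideal. The two monomials are coprime and $\alpha-\beta$ is a primitive vector, since otherwise a binomial factor of lower degree would lie in the ideal. Thus $\bfx^{\alpha-\beta}$ is part of a system of monomial coordinates on the torus, and the binomial is irreducible.
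\end{remark}

\begin{remark}
One could also reach Theorem~\ref{thm:main} through algebraic groups. One moves $X$ so that it contains $(1:\cdots:1)$, shows that its powers stabilize at the closure of a closed subgroup of the torus, and invokes the description of such subgroups by characters, see \cite[\S7.5 and \S16.1]{Hum}. Lemma~\ref{lemma:growth} reads the binomial directly from an equation of $Y$, so no subgroup has to be constructed or classified.
\end{remark}

\begin{remark}
The proof above also avoids a step of the tropical argument that needs repair. The proof of \cite[Theorem 3.38]{AMO25} uses the identity $(\bigcap_i\Sigma_i)^\perp=\sum_i\Sigma_i^\perp$ for the tropical hypersurfaces $\Sigma_i$ of a tropical basis. This identity holds for linear spaces, but not for fans in general. For instance, $x+y-2$, $x+2y-3$ and $x+y-2xy$ form a tropical basis for the point $(1,1)\in\bbC^2$. Their three tropical curves have only the origin in common, while each of them spans $\bbR^2$.
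\end{remark}

\section{On the dimension of Hadamard products of secant varieties}\label{sec:dimensions}

\begin{notation}
Let $\widehat X\subset\bbC^{N+1}$ be the affine cone over an irreducible projective variety $X\subset\bbP^N$. The \textbf{$r$th secant variety} $\sigma_r(X)$ is the variety whose affine cone is the closure of the set of sums of $r$ vectors of $\widehat X$. For $\bfr=(r_1,\ldots,r_m)\in\bbZ_{\geq1}^m$, we set
\[
\sigma_\bfr(X):=\sigma_{r_1}(X)\star\cdots\star\sigma_{r_m}(X)\qquad\text{and}\qquad R:=1+\sum_{k=1}^m(r_k-1).
\]
\end{notation}

We use one standard consequence of generic smoothness, see \cite[Section III.10]{Har}. For a morphism defined on an irreducible complex variety, the rank of the differential at any smooth point is at most the dimension of the image, with equality at a general point. Applied to the sum map on $\widehat X^{\times R}$, this is Terracini's Lemma:
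\begin{equation}\label{eq:terracini}
\dim\big(T_{p_0}\widehat X+\cdots+T_{p_{R-1}}\widehat X\big)=\dim\sigma_R(X)+1\quad\text{for general vectors } p_0,\ldots,p_{R-1}\in\widehat X.
\end{equation}

\subsection{A parametrization with a shared summand}
Split $\{1,\ldots,R-1\}$ into disjoint, possibly empty, sets $J_1,\ldots,J_m$ with $|J_k|=r_k-1$. Consider the polynomial map
\[
\Phi\colon(\bbC^{N+1})^{\times R}\longrightarrow\bbC^{N+1},\qquad
(p_0,\ldots,p_{R-1})\longmapsto\Big(p_0+\sum_{j\in J_1}p_j\Big)\star\cdots\star\Big(p_0+\sum_{j\in J_m}p_j\Big).
\]
The $k$th factor has $r_k$ summands, so $\Phi$ sends $\widehat X^{\times R}$ into the affine cone over $\sigma_\bfr(X)$.

\begin{example}
For $\bfr=(2,3)$, we have $R=4$ and $\Phi=(p_0+p_1)\star(p_0+p_2+p_3)$. At $(p_0,0,0,0)$, the differential sends $(v_0,v_1,v_2,v_3)$ to $p_0\star(2v_0+v_1+v_2+v_3)$.
\end{example}

\subsection{The lower bound}
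An (embedded) \textit{toric variety} is the closure in $\bbP^N$ of the image of a torus under a map given by monomials of the same positive degree. Such a variety is irreducible and concise, so the next statement contains \cite[Theorem 4.3]{AMO25}.

\begin{theorem}\label{thm:secants}
If $X\subset\bbP^N$ is a concise irreducible projective variety, then $\dim\sigma_\bfr(X)\geq\dim\sigma_R(X)$ for every $\bfr\in\bbZ_{\geq1}^m$.
\end{theorem}

\begin{proof}
Take general $p_0,\ldots,p_{R-1}\in\widehat X$ and put $T_j:=T_{p_j}\widehat X$. For $\nu\in\bbC$, let $D_\nu$ be the differential of $\Phi$ at the point $(p_0,\nu p_1,\ldots,\nu p_{R-1})$, restricted to $T:=T_0\times\cdots\times T_{R-1}$.

Since $\widehat X$ is a cone, for $\nu\neq0$ this is a smooth point of $\widehat X^{\times R}$ with tangent space $T$. Hence $\rk D_\nu\leq\dim\sigma_\bfr(X)+1$ for $\nu\neq0$. The minors of $D_\nu$ are polynomials in $\nu$, so the inequality also holds for $\nu=0$. By the Leibniz rule,
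\[
D_0(v_0,\ldots,v_{R-1})=\underbrace{p_0\star\cdots\star p_0}_{m-1\text{ times}}\star\,(m\,v_0+v_1+\cdots+v_{R-1}).
\]
By conciseness, the general vector $p_0$ has no zero coordinate. Therefore $\rk D_0=\dim(T_0+\cdots+T_{R-1})$, which is $\dim\sigma_R(X)+1$ by \eqref{eq:terracini}.
\end{proof}

\subsection{Consequences for generic Hadamard ranks}
Taking $\bfr=(r,\ldots,r)$, so that $R=m(r-1)+1$, we bound multiplicative ranks in terms of additive ones. The bound applies, for example, to Grassmannians and Chow varieties, whose Hadamard ranks were shown to be finite in \cite{ABO26}.

\begin{corollary}
Let $X\subset\bbP^N$ be an irreducible projective variety with $\sigma_g(X)=\bbP^N$, where $g\geq2$. For every $r\geq2$,
\[
\Hrk^\circ_{\sigma_r(X)}\leq\left\lceil\frac{g-1}{r-1}\right\rceil.
\]
\end{corollary}

\begin{proof}
The variety $X$ spans $\bbP^N$, so it is concise. If $m(r-1)+1\geq g$, then $\sigma_r(X)^{\star m}=\bbP^N$ by Theorem~\ref{thm:secants}.
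\end{proof}

For toric varieties, sharing a summand loses nothing. This recovers the equality which is applied to Segre-Veronese varieties in \cite[Section 4]{AMO25}.

\begin{corollary}\label{cor:toric}
If $X\subset\bbP^N$ is a toric variety, then
\[
\dim\sigma_R(X)\leq\dim\sigma_\bfr(X)\leq\min\{N,\ R(\dim X+1)-1\}.
\]
In particular, the three numbers agree whenever $\sigma_R(X)$ has the expected dimension.
\end{corollary}

\begin{proof}
Only the second inequality remains to be proved. The image $G\subset\bbC^{N+1}$ of the monomial map is dense in $\widehat X$. It is a group under $\star$ in which every element has an $m$th root. The products of the $m$ vectors $g_k+\sum_{j\in J_k}h_j$, with all $g_k,h_j\in G$, are dense in the cone over $\sigma_\bfr(X)$. Such a product equals $\Phi(p_0,\ldots,p_{R-1})$, where $p_0\in G$ is an $m$th root of $g_1\star\cdots\star g_m$ and $p_j=p_0\star g_k^{-1}\star h_j$ for $j\in J_k$. Hence this cone has dimension at most $\dim\widehat X^{\times R}=R(\dim X+1)$.
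\end{proof}

\section{Future works}\label{sec:future}

\subsection{The extremal cases}
The bound in Theorem~\ref{thm:main} is attained by the linear spaces of Example~\ref{example:sharp}. It is also attained by all curves and hypersurfaces that satisfy the conditions of the theorem.

\begin{question}
Which irreducible varieties satisfy $\Hrk_X^\circ=\operatorname{codim}X+1$?
\end{question}

\subsection{Beyond toric varieties}
The upper bound in Corollary~\ref{cor:toric} depends on the group $G$. For other varieties, the parameter count for $\sigma_\bfr(X)$ exceeds the one for $\sigma_R(X)$ by $(m-1)\dim X$, and the map $\Phi$ does not use these additional parameters.

\begin{question}
For which varieties do the additional parameters raise the dimension of $\sigma_\bfr(X)$ above the bound of Theorem~\ref{thm:secants}?
\end{question}

\end{document}
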